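\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dom}{\mathrm{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Reflected L\'evy processes and their governing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the backward and forward equations of an arbitrary real L\'evy process, reflected on a half-line or a compact interval. The exact domains of both generators, and the sun-dual space, are found with no hypothesis on the L\'evy triplet. The forward equation is a conservation law whose nonlocal flux vanishes at every endpoint that the process leaves instantly. We also prove that the reflected semigroup is analytic if and only if the free semigroup is, and that the angles agree. This extends the results of Baeumer, Kov\'acs, Meerschaert, Schilling and Straka for spectrally negative stable processes. As an application, the transition density of a reflected stable process with jumps of both signs is shown to be the unique solution of a two-sided fractional diffusion equation with no-flux boundary conditions.
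\end{abstract}

\maketitle

\section{Introduction}

Let $Y_t$ be a real L\'evy process with $\Ee[e^{ikY_t}]=e^{-t\psi(k)}$. Its generator acts on smooth functions by
\begin{equation}\label{L}
Lf(x)=af'(x)+\tfrac12\sigma^2f''(x)+\int\big[f(x+z)-f(x)-zf'(x)1_{\{|z|\le1\}}\big]\Pi(dz).
\end{equation}
Fix $0<b\le\infty$, and put $E=[0,b]$ if $b<\infty$ and $E=[0,\infty)$ otherwise. The reflected process started at $x\in E$ is
\begin{equation}\label{Z}
Z^x_t=x+Y_t+\ell^0_t-\ell^b_t\in E ,
\end{equation}
where $\ell^0$ and $\ell^b$ are nondecreasing, c\`adl\`ag, start from zero, and increase only when $Z^x_t=0$ and $Z^x_t=b$, respectively. This Skorokhod problem has a unique solution \cite{AAGP,KLRS}. When $b=\infty$ and $x=0$, it is the process $Y$ reflected at its infimum.

Baeumer, Kov\'acs, Meerschaert, Schilling and Straka \cite{BKMSS} studied the case $b=\infty$ and $\psi(k)=-(ik)^\alpha$ with $1<\alpha<2$. They proved that the transition semigroup is analytic, that the forward semigroup is strongly continuous exactly on $L^1$, and that its generator there is the Riemann--Liouville derivative $D^\alpha_{-y}$ with the boundary condition $D^{\alpha-1}_{-y}g(0)=0$. They also raised the problem of finding the forward equation of a general reflected stable process. Patie and Zhao \cite{PZ} then obtained a spectral representation of the same semigroup. The generators on a compact interval were found in \cite{BKS} for one-sided stable processes. Baeumer, Kov\'acs and Toniazzi \cite{BKT} extended this to recurrent one-sided L\'evy processes of unbounded variation with no Gaussian part. These works rest on Mittag-Leffler or scale functions, which are available because all jumps have the same sign, and two-sided stable processes are listed in \cite{BKT} as future work. For two-sided fractional diffusion, no-flux conditions were proposed and solved numerically by Kelly, Sankaranarayanan and Meerschaert \cite{KSM}. Neumann problems for more general L\'evy operators have been treated in the viscosity sense \cite{BCGJ,RS}.

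The present paper removes every hypothesis on $Y$. We attach to $Y$ a flux operator $J$, see \eqref{J}, and show that the forward equation for the law $\mu_t$ of $Z_t$ is
\begin{equation}\label{FE}
\partial_t\mu_t=-\partial_yJ\mu_t\ \text{ in }(0,b),\qquad
\frac{d}{dt}\mu_t\{0\}=-J\mu_t(0+),\qquad \frac{d}{dt}\mu_t\{b\}=J\mu_t(b-).
\end{equation}
If $Y$ enters $(0,\infty)$ immediately, there is no mass at the origin and the second equation becomes the no-flux condition $J\mu_t(0+)=0$. Otherwise it is a dynamic boundary condition. Theorems \ref{thm:back}, \ref{thm:adj} and \ref{thm:sun} give the exact domains of the backward and forward generators and the sun-dual space. Theorem \ref{thm:core} decides when the smooth functions that are constant near the boundary form a core. Theorem \ref{thm:an} shows that reflection neither creates nor destroys analyticity, and does not change its angle.

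For a strictly stable process of index $1<\alpha<2$, whose positive and negative jumps have weights $c_+$ and $c_-$, equation \eqref{FE} is the boundary value problem of \cite{KSM},
\begin{equation}\label{two}
\partial_tp=c_+D^\alpha_yp+c_-D^\alpha_{-y}p,\qquad
\big(c_+D^{\alpha-1}_yp-c_-D^{\alpha-1}_{-y}p\big)\Big|_{y=0+,\;b-}=0 .
\end{equation}
Theorem \ref{thm:stable} identifies its fundamental solution with the transition density of $Z$, covers the other indices as well, and gives the exact angle of analyticity.

Two classical ideas replace the explicit formulas of the one-sided theory. Integrating the forward equation in space turns it into a Dirichlet problem for $-Y$. This is an analytic form of Siegmund duality \cite{Siegmund}. The resolvent on the half-line is expressed through the Wiener--Hopf factors, which we treat as elements of a convolution algebra in the manner of Krein \cite{Krein}. The key observation is that their logarithmic derivatives in the spectral parameter are controlled, in total variation, by the free resolvent.

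\bigskip\noindent
\textbf{Notation.} For a closed interval $F$, $C_\infty(F)$ is the space of continuous functions vanishing at infinity, with the supremum norm. Its dual $\MM_b(F)$ consists of the finite measures, with the total variation norm, and vague convergence means weak-$*$ convergence. Measures and integrable functions are extended by zero to $\R$, and $L^1(F)$ is identified with the absolutely continuous measures. We write $\pi$ for the nearest point map $\R\to E$, and $\bar f=f\circ\pi$ for the extension of $f\in C_\infty(E)$ by constants. The modulus of continuity of $f$ is $\omega_f$, the Laplace transform is $\LL$, and $R(\lambda,B)=(\lambda-B)^{-1}$. When $b=\infty$, all terms and conditions at $b$ are omitted, and $f(b)$ means $0$. Scalars are complex in statements about analyticity.

\section{The reflected L\'evy process}

Let $\overline Y_t$ and $\underline Y_t$ be the running supremum and infimum of $Y$, and let $W_t=\overline Y_t-\underline Y_t$. Dynkin's formula for a bump function gives $\Pp(W_t\ge\delta)=O(t)$ as $t\downarrow0$, for each $\delta>0$. Denote the law of $Y_t$ by $m_t$, and put
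\[
P_tf(x)=\Ee[f(x+Y_t)],\qquad U_q=\int_0^\infty e^{-qt}m_t\,dt .
\]
Let $\hat L$ be the operator \eqref{L} for $-Y$. It maps $C_c^\infty(\R)$ into $L^1(\R)$, so for bounded $u$ we can define the distribution $Lu$ by $\langle Lu,h\rangle=\int u\,\hat Lh\,dy$. We define $\hat Lu$, and $\hat L\mu$ for a finite measure $\mu$, in the same way.

The process $Y$ is \emph{regular upward} if almost surely $\overline Y_t>0$ for all $t>0$. If it is not, then $\Pp(\overline Y_t>0)\to0$ as $t\downarrow0$, by Blumenthal's zero-one law. It \emph{creeps upward} if, for some $x>0$, it has positive probability of being exactly at $x$ at the time $\inf\{t:Y_t>x\}$. The strong Markov property at this time shows that creeping implies regularity. We call the endpoint $0$ \emph{regular}, or \emph{creeping}, if $Y$ has the corresponding property. We call a finite endpoint $b$ regular, or creeping, if $-Y$ has it. Both notions thus refer to motion \emph{into} $E$. Statements at $b$ follow from those at $0$, because $b-Z$ is the reflection of $-Y$.

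We need two facts from fluctuation theory. Let $\ee_q$ be an independent exponential time of rate $q$, and let $\Phi^+_q$ and $\Phi^-_q$ be the laws of $\overline Y_{\ee_q}$ and $\underline Y_{\ee_q}$. The Wiener--Hopf factorization \cite[\S45]{Sato} states that $Y_{\ee_q}-\underline Y_{\ee_q}$ has law $\Phi_q^+$ and is independent of $\underline Y_{\ee_q}$, and that
\begin{equation}\label{WH}
\int e^{iky}\,\Phi^\pm_q(dy)=\exp\int_0^\infty\frac{e^{-qt}}{t}\int_{\{\pm y>0\}}(e^{iky}-1)\,m_t(dy)\,dt .
\end{equation}
If $Y$ creeps upward, its ladder height process has a positive drift, so that
\begin{equation}\label{creep}
\frac1{\LL\Phi_1^+(s)}=1+ds+\int_{(0,\infty)}(1-e^{-sz})\,n(dz)
\end{equation}
with $d>0$ and $\int(1\wedge z)\,n(dz)<\infty$; see \cite[\S VI.2 and Theorem VI.19]{Bertoin}.

For $x\in(0,b)$ let $\tau^x=\inf\{t:x+Y_t\notin(0,b)\}$. The following properties of the Skorokhod map are standard.

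\begin{lemma}\label{lem:path}
For all $x,x'\in E$:
\begin{enumerate}
\item[(a)] $Y_t-\overline Y_t\le Z^x_t-x\le Y_t-\underline Y_t$, and hence $|Z_t^x-x|\le W_t$;
\item[(b)] $t\mapsto(Z^x_t-Z^{x'}_t)^+$ is nonincreasing;
\item[(c)] if $0<x<b$, then $Z_t^x=\pi(x+Y_t)$ for $t\le\tau^x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Z^x_t>x$, and let $s=\sup\{r\le t:Z^x_r\le x\}$. Either $Z_s^x\le x$ and $\ell^0$ does not charge $(s,t]$, or $Z^x_{s-}\le x$ and $\ell^0$ does not charge $[s,t]$. So $Z_t^x-x$ is at most $Y_t-Y_s$ or $Y_t-Y_{s-}$. This gives the upper bound in (a), and the lower bound is symmetric. The path $\Delta=Z^x-Z^{x'}$ has bounded variation. On $\{\Delta>0\}$ we have $Z^x>0$ and $Z^{x'}<b$, so $d\Delta\le0$ there, and the same last exit argument gives (b). Part (c) follows from uniqueness in \eqref{Z}.
\end{proof}

By uniqueness in \eqref{Z}, the process $Z$ inherits the strong Markov property of $Y$. By Lemma \ref{lem:path}(a) and (b), $T_tf(x)=\Ee[f(Z^x_t)]$ is a Feller semigroup on $X=C_\infty(E)$. We denote its generator by $A$. When $b=\infty$ we have $Z_t^x=(Y_t-\underline Y_t)+(x+\underline Y_t)^+$, and therefore
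\begin{equation}\label{res}
qR(q,A)f(x)=\iint f\big(u+(x+v)^+\big)\,\Phi_q^+(du)\,\Phi^-_q(dv),\qquad q>0 .
\end{equation}

The next lemma is Dynkin's formula for distributional solutions.

\begin{lemma}\label{lem:dynkin}
Let $u$ be bounded and right-continuous on $\R$, with $Lu=u$ on $(0,b)$ in the sense of distributions. Let $x\in(0,b)$ and $\tau=\tau^x$. Then there are stopping times $\tau_n\uparrow\tau$ such that $Y_{\tau_n}\to Y_\tau$ almost surely on $\{\tau<\infty\}$, and
\[
u(x)=\Ee\big[e^{-\tau_n}u(x+Y_{\tau_n})\big].
\]
\end{lemma}

\begin{proof}
Let $\tau_n$ be the exit time of $x+Y$ from $(1/n,b-1/n)$, and let $\tau'=\lim\tau_n\le\tau$. By quasi-left-continuity, $Y_{\tau_n}\to Y_{\tau'}$ almost surely on $\{\tau'<\infty\}$. Then $x+Y_{\tau'}\notin(0,b)$, so $\tau'=\tau$.

Take $\varrho\in C_c^\infty(0,1)$ with integral one, and put $u_\varepsilon(y)=\int u(y+\varepsilon z)\varrho(z)\,dz$. This function has bounded derivatives of all orders, and $Lu_\varepsilon=u_\varepsilon$ on $(0,b-\varepsilon)$. For $\varepsilon<1/n$, Dynkin's formula gives the stated identity for $u_\varepsilon$. Finally, $u_\varepsilon\to u$ boundedly at every point as $\varepsilon\downarrow0$.
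\end{proof}

The boundary condition of the backward equation involves the positive functions
\[
V_\pm(x)=1-\Ee\big[e^{-\sigma^\pm_x}\big],\qquad \sigma_x^\pm=\inf\{t:\pm Y_t\ge x\},\quad x>0 .
\]

\begin{theorem}\label{thm:back}
Let $Y$ be any real L\'evy process and $0<b\le\infty$. A function $f\in X$ belongs to $\dom(A)$ if and only if $L\bar f$ agrees on $(0,b)$ with a function in $X$, and
\begin{equation}\label{neumann}
\lim_{x\downarrow0}\frac{f(x)-f(0)}{V_-(x)}=0,\qquad \lim_{x\downarrow0}\frac{f(b-x)-f(b)}{V_+(x)}=0 .
\end{equation}
In that case $Af=L\bar f$ on $(0,b)$.
\end{theorem}

\begin{proof}
Let $f\in\dom(A)$ and $x\in(0,b)$, and write $\tau=\tau^x$ and $\xi=x+Y_\tau$. Lemma \ref{lem:path}(c) and the strong Markov property give
\[
T_tf(x)-P_t\bar f(x)=\Ee\big[T_{t-\tau}f(\pi(\xi))-P_{t-\tau}\bar f(\xi);\ \tau\le t\big].
\]
Since $f(\pi(\xi))=\bar f(\xi)$, the modulus of the right side is at most
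\[
\Pp(\tau\le t)\,\sup_{s\le t}\big(\|T_sf-f\|+\|P_s\bar f-\bar f\|\big).
\]
As $\bar f$ is uniformly continuous, this is $o(t)$, uniformly for $x$ in compact subsets of $(0,b)$. Hence, for $h\in C_c^\infty(0,b)$,
\[
\int h\,Af\,dx=\lim_{t\downarrow0}\frac1t\int h\,(P_t\bar f-\bar f)\,dx=\int\bar f\,\hat Lh\,dx ,
\]
because $h$ is in the domain of the generator of $-Y$ on $L^1(\R)$. Thus $Af=L\bar f$ on $(0,b)$.

Next write $f=R(1,A)g$ with $g\in X$. Until $Z^x$ visits $0$ we have $Z_t^x\le x+Y_t$, so it visits $0$ no later than $\sigma_x^-$. By Lemma \ref{lem:path}(b), we have $0\le Z^x-Z^0\le x$, and the two paths agree from that visit on. Therefore
\[
|f(x)-f(0)|\le\omega_g(x)\,\Ee\int_0^{\sigma_x^-}e^{-t}\,dt=\omega_g(x)V_-(x).
\]
This proves the first condition in \eqref{neumann}, and the second is symmetric.

For the converse, let $f$ satisfy the conditions of the theorem, and let $g\in X$ agree with $f-L\bar f$ on $(0,b)$. After subtracting $R(1,A)g$, we may assume that $L\bar f=f$ on $(0,b)$, and we must show that $f=0$. Lemma \ref{lem:dynkin} gives
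\[
f(x)=\Ee\big[e^{-\tau}\bar f(x+Y_\tau)\big],\qquad 0<x<b,
\]
where $\bar f(x+Y_\tau)$ is either $f(0)$ or $f(b)$. If both values vanish, we are done. Otherwise, by symmetry and scaling of $f$, we may assume $f(0)=1\ge|f(b)|$. Then
\begin{equation}\label{hopf}
f(0)-f(x)\ge v(x):=1-\Ee[e^{-\tau}] .
\end{equation}
If $b=\infty$, then $v=V_-$. If $b<\infty$, take a smooth $\chi\ge0$ equal to $0$ on $(-\infty,b/2]$ and to $1$ on $[b,\infty)$. For $x<b/2$, Dynkin's formula gives
\begin{align*}
V_-(x)-v(x)&\le\Ee[e^{-\tau};\,x+Y_\tau\ge b]\le\Ee[e^{-\tau}\chi(x+Y_\tau)]\\
&=\Ee\int_0^\tau e^{-t}(L\chi-\chi)(x+Y_t)\,dt\le\|L\chi-\chi\|\,v(x).
\end{align*}
In both cases $v\ge cV_-$ near $0$ for some $c>0$, so \eqref{hopf} contradicts \eqref{neumann}.
\end{proof}

\begin{remark}
For Brownian motion $V_\pm(x)\asymp x$, and \eqref{neumann} is the Neumann condition. For the process of \cite{BKMSS} it reads $f(x)-f(0)=o(x^{\alpha-1})$, by Theorem \ref{thm:stable} below. In that case Patie and Simon \cite{PS} described the domain as the range of an explicit resolvent. If $-Y$ is not regular upward, then $V_-(0+)>0$ and the condition at $0$ is void.
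\end{remark}

A strongly continuous semigroup is \emph{analytic of angle} $\theta\in(0,\pi/2]$ if it extends holomorphically to $\{|\arg z|<\theta\}$ and is bounded on $\{|\arg z|\le\theta',\,|z|\le1\}$ for each $\theta'<\theta$. It is \emph{bounded analytic of angle} $\theta$ if the restriction $|z|\le1$ can be dropped. For $\pi/2<\vartheta<\pi$ and $r\ge0$, let
\[
\Sigma(\vartheta,r)=\{\lambda:|\arg\lambda|<\vartheta,\ |\lambda|>r\}.
\]
Write $B\in\Sec(\vartheta,r,M)$ if $R(\lambda,B)$ exists and $\|\lambda R(\lambda,B)\|\le M$ for all $\lambda\in\Sigma(\vartheta,r)$. By \cite[\S3.7]{ABHN}, the semigroup generated by $B$ is analytic of angle $\theta$ if and only if, for each $\vartheta<\pi/2+\theta$, we have $B\in\Sec(\vartheta,r,M)$ for some $r$ and $M$. It is bounded analytic of angle $\theta$ if and only if one can always take $r=0$.

\begin{theorem}\label{thm:an}
Let $Y$ be any real L\'evy process, $0<b\le\infty$ and $0<\theta\le\pi/2$. Then $T_t$ is analytic of angle $\theta$ on $C_\infty(E)$ if and only if $P_t$ is analytic of angle $\theta$ on $C_\infty(\R)$. When $b=\infty$, the same equivalence holds for bounded analytic semigroups of angle $\theta$.
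\end{theorem}

\begin{proof}
For a closed interval $F$, let $A_F$ be the generator of $Y$ reflected in $F$. Thus $A_\R$ generates $P_t$. We use two estimates proved in Section \ref{sec:res}.

Suppose $A_\R\in\Sec(\vartheta,r,M)$. Lemma \ref{lem:half} gives $A_{[0,\infty)}\in\Sec(\vartheta,r,e^{2\pi M})$, which settles $b=\infty$. Applied to $-Y$, it gives the same for $A_{(-\infty,b]}$. For $b<\infty$, apply Lemma \ref{lem:loc} with $F=[0,b]$ and $\delta=b/8$, taking $F'=[0,\infty)$ if $x_0\le b/2$ and $F'=(-\infty,b]$ otherwise. Since $\varepsilon(q,\delta)\to0$ as $q\to\infty$, we get $A\in\Sec(\vartheta,r',M')$ for some $r'$ and $M'$.

Conversely, suppose $A\in\Sec(\vartheta,r,M)$, and apply Lemma \ref{lem:loc} with $F=\R$. If $b<\infty$, take $\delta=b/8$ and $F'=[x_0-b/2,x_0+b/2]$. This gives $A_\R\in\Sec(\vartheta,r',2+4M)$ for some $r'$. If $b=\infty$, take $F'=[x_0-4\delta,\infty)$ with $\delta$ arbitrary. Since $\varepsilon(q,\delta)\to0$ as $\delta\to\infty$ for each $q$, we may then take $r'=r$.
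\end{proof}

We turn to the forward semigroup $T_t^*$ on $\MM_b(E)$ and the adjoint $A^*$. If $h\in C_c^\infty(\R)$ and $H$ is a primitive of $h$, then $LH$ lies in $C_\infty(\R)$ and does not depend on the choice of $H$. The \emph{flux} of a finite measure $\mu$ is the distribution defined by
\begin{equation}\label{J}
\langle J\mu,h\rangle=\int LH\,d\mu .
\end{equation}
Thus $\hat L\mu=-(J\mu)'$. For example, suppose $Y$ has bounded variation and drift $a_0$. Then $J\mu=a_0\mu+\kappa*\mu$, where $\kappa(z)=\Pi(z,\infty)$ for $z>0$ and $\kappa(z)=-\Pi(-\infty,z)$ for $z<0$. This is the net rate at which mass crosses a given level.

We write $J\mu\in BV$ if $J\mu$ agrees on $(0,b)$ with a function of finite total variation. Our test functions will be
\[
\CC=\{f\in X:f'\in C_c^\infty(0,b)\}.
\]
By Theorem \ref{thm:back}, $\CC\subset\dom(A)$ and $Af=L\bar f$ on $E$ for $f\in\CC$.

\begin{lemma}\label{lem:atom}
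If the endpoint $0$ is regular, then $\Pp(Z_t^x=0)=0$ for all $t>0$ and $x\in E$. Consequently no measure in $\dom(A^*)$ has an atom at a regular endpoint.
\end{lemma}

\begin{proof}
Almost surely $Y$, and hence $Z^x$, is continuous at $t$. If also $Z_t^x=0$, then $\ell^b$ is constant on some interval $(t-\varepsilon,t]$. On this interval $Y_t-Y_s\le Z^x_t-Z^x_s\le0$. The reversed process $(Y_t-Y_{(t-s)-})_{0\le s<t}$ has the law of $(Y_s)_{0\le s<t}$, and it would be nonpositive for an initial period. This has probability zero. The last statement follows because $\dom(A^*)$ is the range of $R(1,A)^*$.
\end{proof}

\begin{lemma}\label{lem:flux}
For $\mu,\nu\in\MM_b(E)$, the identity
\begin{equation}\label{weak}
\int Af\,d\mu=\int f\,d\nu\quad\text{for all }f\in\CC
\end{equation}
holds if and only if $\nu(E)=0$ and $J\mu(y)=-\nu[0,y]$ on $(0,b)$. Given $\mu$, such a $\nu$ exists if and only if $J\mu\in BV$, and then
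\begin{equation}\label{nu}
\nu=-(J\mu)'\big|_{(0,b)}-J\mu(0+)\,\delta_0+J\mu(b-)\,\delta_b .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\CC$, the definition \eqref{J} and Fubini's theorem give
\[
\int Af\,d\mu=\langle J\mu,f'\rangle,\qquad \int f\,d\nu=f(b)\nu(E)-\int_0^bf'(y)\,\nu[0,y]\,dy .
\]
Every $h\in C_c^\infty(0,b)$ is the derivative of some $f\in\CC$ with $f(b)=0$. If $b<\infty$, then $\CC$ also contains the constants, and the first claim follows. If $b=\infty$, dominated convergence gives $\langle J\mu,h(\cdot-n)\rangle\to0$ as $n\to\infty$. So $J\mu(\infty)=0$ whenever $J\mu\in BV$, and the condition $\nu(E)=0$ is automatic. The second claim restates the first.
\end{proof}

Let $\mathcal N$ be the space of all $\eta\in\MM_b(E)$ with $\int(f-Af)\,d\eta=0$ for every $f\in\CC$.

\begin{lemma}\label{lem:unique}
If $\eta\in\mathcal N$ has no atom at any creeping endpoint, then $\eta=0$.
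\end{lemma}

\begin{proof}
Put $G(y)=\eta(-\infty,y]$. By Lemma \ref{lem:flux} with $\mu=\nu=\eta$, the function $G$ vanishes outside $E$, and $J\eta=-G$ on $(0,b)$. Integration by parts in \eqref{J} gives $\langle J\eta,h\rangle=-\int G\,Lh\,dy$. Hence $\hat LG=G$ on $(0,b)$. Lemma \ref{lem:dynkin}, applied to $-Y$, gives
\begin{equation}\label{Gx}
G(x)=\Ee\big[e^{-\tau_n}G(x-Y_{\tau_n})\big],\qquad 0<x<b,
\end{equation}
where $\tau_n$ increases to the exit time $\tau$ of $x-Y$ from $(0,b)$.

For each path, $\sigma^+_x=\inf\{t:Y_t>x\}$ for all but countably many $x$, since equality holds at the continuity points of the monotone function on the right. By Fubini's theorem, for almost every $x$ this equality holds almost surely. The same is true for $-Y$ at the level $b-x$. Fix such an $x$.

On $\{\tau=\infty\}$ the integrand in \eqref{Gx} tends to zero. On $\{\tau<\infty\}$ we have $x-Y_{\tau_n}\to x-Y_\tau\notin(0,b)$. If this limit lies outside $E$, the integrand is eventually zero. If the limit is $0$, then $\tau=\sigma_x^+$ and $Y_\tau=x$. This event is null unless $Y$ creeps upward. In that case $\eta\{0\}=0$, so $G$ is continuous and zero at $0$, and the integrand again tends to zero. The limit $b$ is treated in the same way. By dominated convergence $G(x)=0$. Thus $G=0$ almost everywhere, and $\eta=0$.
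\end{proof}

\begin{theorem}\label{thm:adj}
For every real L\'evy process and every $0<b\le\infty$,
\[
\dom(A^*)=\{\mu\in\MM_b(E):J\mu\in BV,\ \mu\text{ has no atom at a creeping endpoint}\},
\]
and $A^*\mu$ is the measure \eqref{nu}.
\end{theorem}

\begin{proof}
If $\mu\in\dom(A^*)$, then \eqref{weak} holds with $\nu=A^*\mu$. Lemma \ref{lem:flux} gives $J\mu\in BV$ and the formula for $A^*\mu$. Lemma \ref{lem:atom} gives the condition on atoms, since creeping endpoints are regular.

Conversely, let $\mu$ belong to the set on the right, and define $\nu$ by \eqref{nu}. Put $\tilde\mu=R(1,A)^*(\mu-\nu)\in\dom(A^*)$. For $f\in\CC$, Lemma \ref{lem:flux} gives
\[
\int(f-Af)\,d\mu=\int f\,d(\mu-\nu)=\int(f-Af)\,d\tilde\mu .
\]
So $\mu-\tilde\mu\in\mathcal N$. Neither measure has an atom at a creeping endpoint, and Lemma \ref{lem:unique} gives $\mu=\tilde\mu$.
\end{proof}

The \emph{sun-dual space} is $X^\odot=\{\mu:\|T_t^*\mu-\mu\|\to0\text{ as }t\downarrow0\}$. It is the closure of $\dom(A^*)$. The restriction of $T_t^*$ to $X^\odot$ is generated by the restriction $A^\odot$ of $A^*$ to $\{\mu\in\dom(A^*):A^*\mu\in X^\odot\}$; see \cite[\S II.2.6]{EN}. The sun-dual space of the free process is
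\[
\MM_Y=\{\mu\in\MM_b(\R):\|\mu*m_t-\mu\|\to0\text{ as }t\downarrow0\}.
\]
It contains $L^1(\R)$, and it is the closure of $U_1*\MM_b(\R)$.

\begin{theorem}\label{thm:sun}
For every real L\'evy process and every $0<b\le\infty$,
\[
X^\odot=\{\mu\in\MM_b(E):\mu|_{(0,b)}\in\MM_Y,\ \mu\text{ has no atom at a regular endpoint}\}.
\]
The domain of $A^\odot$ consists of the $\mu\in X^\odot$ such that $J\mu\in BV$, $(J\mu)'|_{(0,b)}\in\MM_Y$, and $J\mu$ has limit zero at each regular endpoint.

Moreover, $X^\odot=L^1(E)$ if and only if $U_1$ is absolutely continuous and every finite endpoint is regular. In that case $A^\odot g=\hat Lg$ on $(0,b)$, and
\[
\dom(A^\odot)=\{g\in L^1(E):\hat Lg|_{(0,b)}\in L^1(0,b),\ Jg(0+)=Jg(b-)=0\}.
\]
\end{theorem}

\begin{proof}
We first show that $X^\odot$ is stable under restriction to Borel sets. This is an instance of a general result on positive semigroups \cite{dePagter}, but the direct proof is short. For $\varphi\in X$ and $\mu\in\MM_b(E)$,
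\[
\|T_t^*(\varphi\mu)-\varphi\,T_t^*\mu\|\le\int\Ee|\varphi(x)-\varphi(Z^x_t)|\,|\mu|(dx)\le\|\mu\|\,\Ee[\omega_\varphi(W_t)]\to0 .
\]
So $\mu\in X^\odot$ implies $\varphi\mu\in X^\odot$. Since $X$ is dense in $L^1(|\mu|)$ and $X^\odot$ is closed, the claim follows. The same proof applies to $\MM_Y$.

It therefore suffices to consider measures carried by $(0,b)$ and point masses at the endpoints. If $\mu$ is carried by $(0,b)$, then
\[
\|T_t^*\mu-\mu*m_t\|\le2\int\Pp(\tau^x\le t)\,|\mu|(dx)\to0,
\]
so $\mu\in X^\odot$ if and only if $\mu\in\MM_Y$. Next, $\|T_t^*\delta_0-\delta_0\|=2\Pp(Z_t^0>0)$. If $0$ is regular, this equals $2$ by Lemma \ref{lem:atom}. If not, Lemma \ref{lem:path}(a) and time reversal bound it by
\[
2\Pp(Y_t>\underline Y_t)=2\Pp(\overline Y_t>0)\to0 .
\]
This identifies $X^\odot$, and Theorem \ref{thm:adj} then gives $\dom(A^\odot)$.

If $U_1$ is absolutely continuous, then $\MM_Y=L^1(\R)$. If it is not, some translate of $U_1$, restricted to $(0,b)$, belongs to $\MM_Y$ and is not absolutely continuous. The remaining statements follow.
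\end{proof}

\begin{corollary}\label{cor:fe}
Suppose $P_t$ is analytic, and let $\mu\in\MM_b(E)$. Then $\mu_t=T_t^*\mu$ lies in the domain of every power of $A^\odot$ for $t>0$. It is the only function in $C^1((0,\infty);\MM_b(E))$ with values in $\dom(A^*)$ that solves \eqref{FE} and converges vaguely to $\mu$ as $t\downarrow0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:an}, $t\mapsto T_t$ is smooth in operator norm on $(0,\infty)$, with bounded derivatives $A^nT_t$. Taking adjoints, $\mu_t\in\dom((A^*)^n)$ and $\partial_t^n\mu_t=(A^*)^n\mu_t$ for all $n$. Since $\dom(A^*)\subset X^\odot$, the first claim follows. By Theorem \ref{thm:adj}, equation \eqref{FE} says that $\partial_t\mu_t=A^*\mu_t$.

If $\nu_t$ is any solution and $f\in\dom(A)$, then $s\mapsto\int T_{t-s}f\,d\nu_s$ has zero derivative on $(0,t)$. A vaguely convergent sequence is bounded in norm, so letting $s\downarrow0$ along a sequence gives $\int f\,d\nu_t=\int T_tf\,d\mu$.
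\end{proof}

The last result of this section shows that creeping is exactly the right notion in Theorem \ref{thm:adj}.

\begin{theorem}\label{thm:core}
The closure of $\CC$ in the graph norm has codimension in $\dom(A)$ equal to the number of creeping endpoints. In particular, $\CC$ is a core of $A$ if and only if no endpoint is creeping. The condition on atoms in Theorem \ref{thm:adj} cannot be dropped at any creeping endpoint.
\end{theorem}

\begin{proof}
Since $1-A$ is an isomorphism from $\dom(A)$ onto $X$, the codimension is $\dim\mathcal N$. By Lemma \ref{lem:unique}, this is at most the number of creeping endpoints. Every $\eta\in\mathcal N$ has $J\eta\in BV$, by Lemma \ref{lem:flux}. By symmetry, it remains to assume that $0$ is creeping and to find $\eta\in\mathcal N$ with $\eta\{0\}\ne0$, and with $\eta\{b\}=0$ if $b$ is creeping too.

Let $e_d(y)=d^{-1}e^{-y/d}1_{\{y>0\}}$, with $d$ and $n$ from \eqref{creep}, and put
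\[
k=\int[e_d-e_d(\cdot-z)]\,n(dz).
\]
Then $k\in L^1(0,\infty)$, because $\|e_d-e_d(\cdot-z)\|_1=2(1-e^{-z/d})$. The right side of \eqref{creep} equals $(1+ds)(1+\LL k(s))$, and its real part is at least $1$ for $\Re s\ge0$. So $1+\LL k$ has no zero in this half-plane. By the Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS}, its reciprocal is $1+\LL k_1$ for some $k_1\in L^1(0,\infty)$. Hence $\Phi_1^+=e_d+e_d*k_1$ is absolutely continuous, and its distributional derivative satisfies
\begin{equation}\label{Phi'}
(\Phi_1^+)'-d^{-1}\delta_0\in L^1(0,\infty).
\end{equation}

Let $\tilde Z$ be the process reflected in $[0,\infty)$ and started at $0$, with generator $\tilde A$. Put $\zeta=\inf\{t:\tilde Z_t>b\}$ and
\[
\Lambda(dy)=\Ee[e^{-\zeta};\tilde Z_\zeta\in dy],\qquad
\Gamma(dy)=\Ee\int_0^\zeta e^{-t}1_{\{\tilde Z_t\in dy\}}\,dt .
\]
Then $\Lambda$ is carried by $[b,\infty)$ and has mass less than one (it is zero if $b=\infty$), while $\Gamma$ is carried by $E$. The strong Markov property and \eqref{res} give
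\[
\Gamma=R(1,\tilde A)^*(\delta_0-\Lambda)=\Phi_1^+*(\delta_0-w),
\]
where $w$ is the image of $\Lambda*\Phi_1^-$ under $y\mapsto y^+$.

By \eqref{Phi'}, the derivative $\eta=\Gamma'$ is a finite measure on $E$, with the same atoms as $d^{-1}(\delta_0-w)$. Since $\|w\|<1$, we have $\eta\{0\}>0$. If $b$ is creeping, the previous argument for $-Y$ shows that $\Phi_1^-$ is absolutely continuous, so $\eta\{b\}=0$. Finally, let $f\in\CC$ and $h=f'\in C_c^\infty(0,b)$. Then $h\in\dom(\tilde A)$ and $\tilde Ah=Lh$ by Theorem \ref{thm:back}, so
\[
\int(f-Af)\,d\eta=-\int(h-Lh)\,d\Gamma=-\int h\,d(\delta_0-\Lambda)=0 .\qedhere
\]
\end{proof}

\begin{remark}
The process of \cite{BKMSS} creeps upward. This explains why the core used there has to contain functions that are not constant near the origin.
\end{remark}

\section{Transition density of the reflected stable process}

In this section $Y$ is strictly stable with index $0<\alpha\le2$ and positivity parameter $\rho=\Pp(Y_1>0)\in(0,1)$. Then
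\begin{equation}\label{psi}
\psi(k)=c|k|^\alpha e^{-i\gamma\sgn k},\qquad \gamma=\pi\alpha(\rho-\tfrac12),\quad|\gamma|<\frac\pi2,\quad c>0 .
\end{equation}
For $\beta>0$, the Riemann--Liouville integrals are
\[
I^\beta_{\pm y}g(y)=\frac1{\Gamma(\beta)}\int_0^\infty g(y\mp z)z^{\beta-1}\,dz .
\]
The derivatives are $D^\beta_{\pm y}=(\pm\partial_y)^jI_{\pm y}^{j-\beta}$ with $j=\lceil\beta\rceil$ and $I^0$ the identity. We also put $D_{\pm y}^{-\beta}=I^\beta_{\pm y}$.

If $\alpha\ne1$, we can write $-\psi(k)=s\,[c_+(-ik)^\alpha+c_-(ik)^\alpha]$ with $s=\sgn(\alpha-1)$ and $c_\pm\ge0$. For $H$ and $h$ as in \eqref{J} we then have $LH=s\,[c_-D_x^{\alpha-1}h-c_+D_{-x}^{\alpha-1}h]$. Transposing gives
\begin{equation}\label{Jst}
Jg=s\big[c_-D_{-y}^{\alpha-1}g-c_+D_y^{\alpha-1}g\big],\qquad \hat Lg=s\big[c_+D_y^\alpha g+c_-D^\alpha_{-y}g\big].
\end{equation}
If $\alpha=1$, then $\psi(k)=c_0|k|-ia_0k$, and $Jg$ is $a_0g$ plus $c_0$ times the Hilbert transform of $g$.

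\begin{theorem}\label{thm:stable}
Let $Y$ satisfy \eqref{psi}, and let $0<b\le\infty$.
\begin{enumerate}
\item[(i)] The semigroup $T_t$ is analytic of angle
\[
\theta_0=\frac\pi2\big(1-\alpha|2\rho-1|\big)
\]
and of no larger angle. If $b=\infty$, it is bounded analytic of angle $\theta_0$.
\item[(ii)] The conditions \eqref{neumann} read $f(x)-f(0)=o(x^{\alpha(1-\rho)})$ and $f(b-x)-f(b)=o(x^{\alpha\rho})$. If $Y$ has jumps of both signs, then $\CC$ is a core of $A$.
\item[(iii)] The sun-dual space is $L^1(E)$. For $t>0$ and $x\in E$, the variable $Z_t^x$ has a density $y\mapsto p(x,y,t)$ that is smooth on $(0,b)$. It is the unique solution in $C^1((0,\infty);L^1(E))$ of
\[
\partial_tp=\hat Lp\ \text{ in }(0,b),\qquad Jp\big|_{y=0+}=Jp\big|_{y=b-}=0,
\]
that converges vaguely to $\delta_x$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Note that $\theta_0=\pi/2-|\gamma|$. Choose $1<r\le2$ with $r(1-\alpha)<1$. Then $z\mapsto e^{-z\psi}$ is holomorphic from $\{|\arg z|<\theta_0\}$ into the Sobolev space $W^{1,r}(\R)$. By the H\"older and Hausdorff--Young inequalities, the inverse Fourier transform maps $W^{1,r}(\R)$ boundedly into $L^1(\R)$. So $m_t$ extends to a holomorphic $L^1$-valued function $m_z$ on this sector. By scaling, $\|m_z\|_1$ depends only on $\arg z$. Hence $P_t$ is bounded analytic of angle $\theta_0$.

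Suppose $P_t$ were analytic of a larger angle. By the identity theorem, the finite measure $f\mapsto P_zf(0)$ would have Fourier transform $e^{-z\psi}$ on the larger sector. But this function is unbounded when $\theta_0<|\arg z|<\pi/2$. Now apply Theorem \ref{thm:an}.

(ii) By \cite[Proposition VIII.2]{Bertoin}, $\Pp(\overline Y_1<x)\asymp\min(1,x^{\alpha\rho})$. We have
\[
\Pp(\overline Y_{\ee_1}<x)\le V_+(x)\le\Pp(\overline Y_{\ee_1}\le x),
\]
so scaling gives, as $x\downarrow0$,
\[
V_+(x)\asymp\int_0^\infty e^{-t}\min(1,x^{\alpha\rho}t^{-\rho})\,dt\asymp x^{\alpha\rho}.
\]
Likewise $V_-(x)\asymp x^{\alpha(1-\rho)}$. If $Y$ has jumps of both signs, both exponents are less than one. On the other hand, upward creeping would force $V_+(x)\asymp x$, because by \eqref{Phi'} the density of $\Phi_1^+$ tends to $1/d$ at $0+$. The same applies to $-Y$. So no endpoint is creeping, and Theorem \ref{thm:core} applies.

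(iii) The laws $m_t$ are absolutely continuous. Both endpoints are regular, since $\Pp(Y_t>0)=\rho\in(0,1)$ for all $t>0$. Theorem \ref{thm:sun} and Corollary \ref{cor:fe} now give every claim except smoothness.

Put $g_j=(A^\odot)^jT_t^*\delta_x\in L^1(E)$, so that $\hat Lg_j=g_{j+1}$ on $(0,b)$. On the whole line, $g_j\in H^{-1}(\R)$ and $\hat Lg_j\in H^{-1-\alpha}(\R)$. Let $\chi\in C_c^\infty(\R)$ equal one near the origin. Up to a smooth function, $g_j$ is the image of $\hat Lg_j$ under the Fourier multiplier $-(1-\chi)/\psi$. This is a classical symbol of order $-\alpha$. The corresponding operator is pseudolocal and gains $\alpha$ derivatives \cite[\S18.1]{Hormander}. Hence $g_{j+1}\in H^\beta_{\rm loc}(0,b)$ implies $g_j\in H_{\rm loc}^{\beta+\alpha}(0,b)$. By induction, all $g_j$ lie in $H_{\rm loc}^{-1+N\alpha}(0,b)$ for every $N$, so $g_0$ is smooth on $(0,b)$.
\end{proof}

\begin{remark}
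For $1<\alpha<2$, part (iii) and \eqref{Jst} show that \eqref{two} is well posed and governs the reflected stable process. Taking $c_+=0$, $c_-=1$ and $b=\infty$ in Theorem \ref{thm:sun} recovers the forward generator theorem of \cite{BKMSS}. In that case $\rho=1/\alpha$, and the exact angle, which is not determined in \cite{BKMSS}, is $\pi(\alpha-1)/2$.
\end{remark}

\begin{remark}
The monotone cases $\rho\in\{0,1\}$ and stable processes that are not strictly stable are covered by Section 2, but the conclusions can differ. For a stable subordinator on $[0,b]$, the sun-dual space is $L^1(E)\oplus\R\delta_b$. For $\alpha<1$ with a nonzero drift, $|\arg\psi(k)|\to\pi/2$ as $|k|\to\infty$. The argument in the proof of (i) then shows that $P_t$ is not analytic, and so neither is $T_t$.
\end{remark}

\section{Resolvent estimates}\label{sec:res}

This section proves the two lemmas used in Theorem \ref{thm:an}. We rely on the following identity. If $q$ is in the resolvent set of $B$, then
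\begin{equation}\label{Bid}
1+(\lambda-q)R(q,B)=(\lambda-B)R(q,B).
\end{equation}
This operator is invertible exactly when $\lambda$ is in the resolvent set, and its inverse is then $1-(\lambda-q)R(\lambda,B)$.

\begin{lemma}\label{lem:half}
If $A_\R\in\Sec(\vartheta,r,M)$, then every $\lambda\in\Sigma(\vartheta,r)$ is in the resolvent set of $A_{[0,\infty)}$, and
\[
\|\lambda R(\lambda,A_{[0,\infty)})\|\le e^{2M|\arg\lambda|}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(\vartheta,r)$ and $A=A_{[0,\infty)}$. For $\lambda\in\Sigma$, let $U_\lambda$ be the measure that represents $f\mapsto R(\lambda,A_\R)f(0)$. This agrees with the earlier definition for real $\lambda$. The map $\lambda\mapsto U_\lambda$ is holomorphic into the convolution algebra $\MM_b(\R)$, and $\|U_\lambda\|\le M/|\lambda|$. Define
\[
N^\pm_\lambda=U_\lambda|_{\{\pm y>0\}}-U_\lambda\{\pm y>0\}\,\delta_0 .
\]
These measures are holomorphic in $\lambda$, and
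\begin{equation}\label{Nb}
\|N_\lambda^+\|+\|N^-_\lambda\|\le2\|U_\lambda\|\le2M/|\lambda| .
\end{equation}

Fix $q_0>r$. Since $t^{-1}(e^{-qt}-e^{-q_0t})=-\int_{q_0}^qe^{-st}\,ds$, comparing Fourier transforms by means of \eqref{WH} shows that
\begin{equation}\label{cont}
\Phi^\pm_\lambda=\Phi^\pm_{q_0}*\exp\Big(-\int_{q_0}^\lambda N^\pm_\zeta\,d\zeta\Big)
\end{equation}
for real $\lambda=q>r$, where the exponential is taken in $\MM_b(\R)$. As $\Sigma$ is simply connected, \eqref{cont} extends $\Phi^\pm_\lambda$ holomorphically to $\Sigma$. The extensions are carried by $\{\pm y\ge0\}$, because the measures carried by a closed half-line with endpoint $0$ form a closed subalgebra.

Now integrate from $q_0$ to $|\lambda|$ along the real axis, and then along the circular arc from $|\lambda|$ to $\lambda$. The first part produces the \emph{probability} measures $\Phi^\pm_{|\lambda|}$. The arc has length $|\lambda|\,|\arg\lambda|$, so \eqref{Nb} gives
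\[
\|\Phi_\lambda^+\|\,\|\Phi^-_\lambda\|\le e^{2M|\arg\lambda|}.
\]
Consequently
\[
Q_\lambda f(x)=\frac1\lambda\iint f\big(u+(x+v)^+\big)\,\Phi_\lambda^+(du)\,\Phi_\lambda^-(dv)
\]
defines a holomorphic family of operators on $C_\infty[0,\infty)$, with $\|\lambda Q_\lambda\|\le e^{2M|\arg\lambda|}$.

By \eqref{res}, $Q_\lambda=R(\lambda,A)$ for real $\lambda>r$. So $1-(\lambda-q_0)Q_\lambda$ is a two-sided inverse of $1+(\lambda-q_0)R(q_0,A)$ for these $\lambda$, and by the identity theorem for all $\lambda\in\Sigma$. By \eqref{Bid}, $\Sigma$ lies in the resolvent set of $A$. The identity theorem then gives $R(\lambda,A)=Q_\lambda$ on $\Sigma$.
\end{proof}

The second lemma is a version of the familiar localization argument for elliptic operators. It compares resolvents only at real points, where they can be coupled pathwise. Put
\[
\varepsilon(q,\delta)=2\,\Ee\big[\min(1,W_{\ee_q}/\delta)\big].
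\]
This tends to zero as $q\to\infty$ for fixed $\delta$, and as $\delta\to\infty$ for fixed $q$.

\begin{lemma}\label{lem:loc}
Let $F$ be a closed interval, and fix $\delta,\vartheta,r,M$. Suppose that for each $x_0\in F$ there is a closed interval $F'$ that agrees with $F$ on $(x_0-4\delta,x_0+4\delta)$ and satisfies $A_{F'}\in\Sec(\vartheta,r,M)$. If $\lambda\in\Sigma(\vartheta,r)$ and
\[
4(1+2M)\,\varepsilon(|\lambda|,\delta)\le1,
\]
then $\lambda$ is in the resolvent set of $A_F$, and $\|\lambda R(\lambda,A_F)\|\le2+4M$.
\end{lemma}

\begin{proof}
Put $q=|\lambda|$ and $C=1+2M$. Let $f\in C_\infty(F)$, choose $x_0$ with $|f(x_0)|=\|f\|$, and let $F'$ be the corresponding interval. Let $\chi(x)=(1-|x-x_0|/\delta)^+$. Multiplication by $\chi$, followed by extension by zero, maps $C_\infty(F)$ into $C_\infty(F')$. We claim that
\begin{equation}\label{comm}
\big\|qR(q,A_{F'})(\chi f)-\chi\,qR(q,A_F)f\big\|\le\varepsilon(q,\delta)\|f\| .
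\end{equation}

At a point $x\in F'$, the difference is the expectation of $(\chi f)(Z'_{\ee_q})-\chi(x)f(Z_{\ee_q})$. Here $Z'$ and $Z$ are the reflections of the same path $x+Y$ in $F'$ and $F$, and the second term is zero when $\chi(x)=0$. This random variable is always bounded by $2\|f\|$. Consider the event $\{W_{\ee_q}<\delta\}$, on which $Z'$ stays within distance $\delta$ of $x$ up to time $\ee_q$, by Lemma \ref{lem:path}(a). If $|x-x_0|\ge2\delta$, both terms vanish. Otherwise $Z'$ stays in $(x_0-3\delta,x_0+3\delta)$, so it also solves the Skorokhod problem in $F$ and equals $Z$. The variable is then bounded by $\|f\|W_{\ee_q}/\delta$. This proves \eqref{comm}.

Let $K_\lambda=1+(\lambda-q)R(q,A_F)$, and define $K'_\lambda$ in the same way for $F'$. By \eqref{Bid} and $|\lambda-q|\le2q$, the operator $K'_\lambda$ has an inverse of norm at most $C$. Together with \eqref{comm}, this gives
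\[
\|f\|=\|\chi f\|\le C\|K'_\lambda(\chi f)\|\le C\|K_\lambda f\|+2C\varepsilon(q,\delta)\|f\|\le C\|K_\lambda f\|+\tfrac12\|f\| .
\]
Hence $\|f\|\le2C\|K_\lambda f\|$ for all $f$. The same bound holds at every point of the circular arc from $q$ to $\lambda$, and $K_q$ is the identity. By the method of continuity, $K_\lambda$ is invertible and $\|K_\lambda^{-1}\|\le2C$. Finally $R(\lambda,A_F)=R(q,A_F)K_\lambda^{-1}$ by \eqref{Bid}, and $\|qR(q,A_F)\|\le1$.
\end{proof}

\end{document}
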